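# Finite gap approximation of quasi-periodic Jacobi matrices and the Lyapunov exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** A periodic potential can be approximated by finite gap ones at a rate determined by its smoothness (Marchenko–Ostrovskii). We show that for quasi-periodic operators the rate is governed by the spectral type. Let $\varepsilon_g$ be the distance, in operator norm, from a Jacobi matrix to the finite gap matrices of genus at most $g$. For a typical analytic potential with a strongly Diophantine frequency there are only two possibilities. Either the spectrum is purely absolutely continuous and $\varepsilon_g$ decays exponentially, or $\varepsilon_g\ge(\log g)^{-1-o(1)}$. This follows from two general theorems. The first is a Jackson type inequality for all reflectionless matrices with homogeneous spectrum. The second is a lower bound for Hölder continuous coefficients with any number of frequencies, in the region of positive Lyapunov exponent.

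## 1 Introduction

### 1.1 Main result

We consider bounded two-sided Jacobi matrices
$$Je_n=a(n)e_{n-1}+b(n)e_n+a(n+1)e_{n+1},\qquad a(n)>0 .$$
For a compact set $E\subset\mathbb R$, the class $J(E)$ consists of the matrices with spectrum $E$ that are *reflectionless*: $\operatorname{Re}\langle (J-x-i0)^{-1}e_n,e_n\rangle=0$ for all $n$ and a.e. $x\in E$. If $E$ is a union of $g+1$ disjoint intervals, these are the *finite gap matrices of genus $g$*. They are quasi-periodic and can be written in theta functions.

*(1) Theorems of Remling and Yuditskii* [Re, Yu]. Let $E$ be a finite union of intervals. If a one-sided matrix has essential spectrum $E$ and an a.e. positive spectral density on $E$, then all its right limits lie in $J(E)$. Its spectral measure satisfies the Killip–Simon conditions exactly when its coefficients follow the torus $J(E)$ with $\ell^2$ errors and $\ell^2$ corrections to the increments of the phase.

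Here the phase may drift. We ask how well a matrix can be described by a *single* finite gap matrix on the whole axis.

**Definition.** $\varepsilon_g(J)=\inf\{\|J-\tilde J\|:\ \tilde J\text{ is a finite gap matrix of genus at most }g\}$.

No restriction is placed on the spectrum or the frequencies of $\tilde J$.

*(2) Marchenko–Ostrovskii Theorem* [MO]. The potential of a Hill operator is a limit of finite gap potentials of the same period. The error is controlled by the smoothness of the potential.

Levitan [Le1, Le2] proved uniform approximability for certain classes of almost periodic potentials. Simply closing the small gaps is not enough, because this changes the frequencies; see the discussion in [GY]. A natural setting for this problem is provided by *homogeneous* sets, those for which $|E\cap(x-t,x+t)|\ge\tau t$ for some $\tau>0$, all $x\in E$ and all $0<t\le\operatorname{diam}E$.

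*(3) Sodin–Yuditskii Theorem* [SY]. If $E$ is homogeneous, every matrix in $J(E)$ is almost periodic and has purely absolutely continuous (a.c.) spectrum.

Now let $J(\theta)$, $\theta\in\mathbb T^d$, have the coefficients
$$a(n)=A(\theta+n\omega),\qquad b(n)=B(\theta+n\omega),\tag{1.1}$$
where $A>0$ and $B$ are continuous and the translation by $\omega$ is minimal. Denote by $E$ the common spectrum and by $\rho$ the density of states. The Lyapunov exponent is given by the Thouless formula
$$L(z)=\int\log|x-z|\,d\rho(x)-\int\log A\,d\theta .$$

Suppose for a moment that $d=1$, $A=1$ and $B$ is real analytic. A point of $E$ is *supercritical* if $L>0$ there. It is *subcritical* if the exponent still vanishes after all small imaginary shifts of $\theta$, and *critical* otherwise. The frequency is *strongly Diophantine* if $\operatorname{dist}(n\omega,\mathbb Z)\ge c\,n^{-1}(\log n)^{-C}$ for $n\ge2$. Almost every $\omega$ has this property.

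*(4) Theorems of Avila, Damanik–Goldstein–Schlag–Voda and Leguil–You–Zhao–Zhou.* A measure-theoretically typical $B$ has no critical points [Av]. For such $B$ and strongly Diophantine $\omega$, the set $E$ is homogeneous ([DGSV], [LYZZ, Theorem 1.3]). If all points of $E$ are subcritical, the gap lengths decay exponentially in the gap label [LYZZ, Theorem 1.4].

**Theorem 1.1.** *Let $d=1$, $A=1$, let $\omega$ be strongly Diophantine, and let $B$ be a real analytic potential without critical points in the spectrum. For $J=J(\theta)$ the following are equivalent:*

- **(exp)** *$\varepsilon_g(J)\le Ce^{-cg}$ for some $C,c>0$ and all $g$.*
- **(log)** *For some $p>1$, $\varepsilon_g(J)<(\log g)^{-p}$ for infinitely many $g$.*
- **(sp)** *The spectrum of $J$ is purely absolutely continuous.*

The proof combines a direct and an inverse theorem. Neither of them uses analyticity. Let $\gamma_1\ge\gamma_2\ge\dots$ be the lengths of the gaps of $E$, completed by zeros if there are finitely many.

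**Theorem 1.2.** *Let $J$ be a Jacobi matrix with homogeneous spectrum $E$. If $J\in J(E)$, then*
$$\tfrac12\gamma_{g+1}\le\varepsilon_g(J)\le Cg^2\Big(\sum_{j>g}\gamma_j\Big)^{s},\qquad g\ge1,\tag{1.2}$$
*where $C,s>0$ depend only on $E$. If $J\notin J(E)$, then $\liminf g\,\varepsilon_g(J)>0$.*

Thus a matrix with homogeneous spectrum is approximable at an exponential rate if and only if it is reflectionless and $\gamma_g$ decays exponentially. The same holds for decay faster than every power of $g$.

We say that $\omega\in\mathbb T^d$ has *recurrence exponent* $\nu$ if, for some $C$ and all $0<r<1$, any $\lceil Cr^{-\nu}\rceil$ consecutive points of an orbit are $r$-dense in $\mathbb T^d$. Every Diophantine vector has such an exponent. Any $\nu>d$ will do for almost every $\omega$, and any $\nu>1$ for a strongly Diophantine number.

**Theorem 1.3.** *Let $A,B$ in (1.1) be Hölder continuous of order $\kappa\in(0,1]$, and let $\omega$ have recurrence exponent $\nu$. Assume that for one point $x_0\in E$ and some $\beta\in(0,1)$*
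$$L_0:=L(x_0)>0,\qquad \rho([x_0-t,x_0+t])\le Ct^\beta\quad(t>0).\tag{1.3}$$
*Let $p>\nu/(\kappa\beta^2)$, and let $\varepsilon$ be sufficiently small. Suppose that $\tilde J$ is almost periodic, that $\|\tilde J-J(\theta)\|\le\varepsilon$, and that the Lyapunov exponent $\tilde L$ of $\tilde J$ vanishes a.e. on its spectrum. Then $\tilde J$ has more than $\exp(\varepsilon^{-1/p})$ gaps in which $\tilde L$ takes a value above $L_0/4$. In particular,*
$$\varepsilon_g(J(\theta))\ge(\log g)^{-p}\quad\text{for all large }g .\tag{1.4}$$

If $\{x\in E:L(x)>0\}$ has positive length, then (1.3) holds at almost every point of this set for every $\beta<1$, by Lebesgue's differentiation theorem. In that case any $p>\nu/\kappa$ is allowed. This covers, for example, the multi-frequency operators with interval spectrum of [GSV].

**Corollary 1.4.** *Let $A=1$, $B=2\lambda\cos2\pi\theta$, $\lambda>0$, and let $\omega$ be strongly Diophantine. Then $\varepsilon_g$ decays exponentially if and only if $\lambda<1$. For $\lambda>1$, (1.4) holds with every $p>1$.*

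By Aubry duality the spectra for $\lambda$ and $1/\lambda$ differ only by a dilation. So the rate cannot be read off from the set $E$.

**Remark 1.5.** For matrices of the Sodin–Yuditskii class, $\tilde L$ is the Green function of the resolvent set. Theorem 1.3 therefore also shows that an approximant with infinitely many gaps from this class has Widom sum at least $\frac14L_0\exp(\varepsilon^{-1/p})$.

Allowing the phase to drift does not improve the rate either. Suppose a one-sided matrix as in (1), with $g$ gaps, is within $\varepsilon$ of the right half of $J(\theta)$. A right limit along almost periods of $J(\theta)$ then gives $\varepsilon_g(J(\theta))\le\varepsilon$.

**Remark 1.6.** Two questions are not settled here. In the supercritical case we prove only a lower bound, and we do not decide whether $\varepsilon_g\to0$. In particular, we do not solve the problem of the norm density of finite gap matrices among all almost periodic ones. At the critical coupling $\lambda=1$ we exclude the exponential rate but do not find the true one.

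### 1.2 Ideas of the proofs and plan of the paper

Our *first observation* concerns the choice of approximants. Let $G$ be the Green function of $\overline{\mathbb C}\setminus E$. The domain $\{G>y\}$ is conformally equivalent to the complement of a finite system of intervals. Its Green function is $G-y$, so its frequencies are automatically the right ones. Exhaustion by such domains goes back to Widom [Wi]. In Section 2 we compare the reproducing kernels of the two domains, using restriction in one direction and duality in the other. This gives Theorem 1.2.

The *second observation* is that (1.3) produces stretches of the lattice in the middle of which all solutions with energy near $x_0$ are exponentially small. We call them barriers. They survive arbitrary perturbations whose size is a negative power of their length. This is proved in Section 3 by a Wegner type estimate and a comparison of determinants. No large deviation theorem is needed.

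The *third observation* is that the number of states lying between two barriers in space, and between two gaps in energy, is nearly an integer, provided the gaps are not exponentially short. This number cannot change along a path in the hull. It therefore forces a lower bound on the density of states, which contradicts (1.3). The argument is related to Thouless' quantization of charge transport [Th]. It is also related to the way Bourgain [Bo] and Goldstein–Schlag [GS] obtain spectrum from moving localized eigenvalues. The difference is that we must treat an approximant about whose regularity nothing is known. This is done in Section 4.

Theorem 1.1 and Corollary 1.4 are deduced in Section 5. The letters $C,c$ denote positive constants that may change from line to line.

## 2 Functional model and level sets of the Green function

In this section $E$ is homogeneous and has at least one gap. All constants depend only on $E$.

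### 2.1 Hardy spaces

We collect the facts that we need from [SY]; see also [VY] and [Yu, Section 2].

Let $\Omega=\overline{\mathbb C}\setminus E$. Let $G$ be its Green function with pole at infinity, and $\varpi$ its harmonic measure at infinity. The function $G$ is continuous and vanishes on $E$. It has one critical point $c_j$ in each gap and no others. The numbers $h_j=G(c_j)$ are summable.

For a character $\alpha$ of the fundamental group of $\Omega$, written additively, $H^2(\alpha)$ is the Hardy space of multivalued analytic functions with character $\alpha$. The squared norm of $f$ is the value at infinity of the least harmonic majorant of $|f|^2$. Let $\mathfrak e^\alpha$ be the reproducing kernel at infinity, normalized to have norm one.

Define multivalued functions $\mathfrak b$ and $\Delta$ by
$$|\mathfrak b|=e^{-G},\quad (z\mathfrak b)(\infty)>0;\qquad |\Delta|=e^{-\sum_jG(\cdot,c_j)},\quad\Delta(\infty)=e^{-\sum_jh_j}.$$
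Denote their characters by $\mu$ and $\alpha_\Delta$. The Direct Cauchy Theorem holds in $\Omega$ and gives the duality relation
$$\mathfrak e^\alpha(\infty)\,\mathfrak e^{\alpha_\Delta-\alpha}(\infty)=\Delta(\infty).\tag{2.1}$$
In particular, $\Delta(\infty)\le\mathfrak e^\alpha(\infty)\le1$.

The functions $\mathfrak b^n\mathfrak e^{\alpha-n\mu}$, $n\in\mathbb Z$, form an orthonormal basis of $L^2(\alpha)$. Multiplication by $z$ in this basis is a Jacobi matrix $J^\alpha$, and these matrices make up $J(E)$. Write
$$\mathfrak e^\alpha(z)=\mathfrak e^\alpha(\infty)\Big(1+\frac{t(\alpha)}z+\dots\Big),\qquad \mathfrak b(z)=\frac{\operatorname{cap}E}z\Big(1+\frac{t_*}z+\dots\Big).$$
Comparing coefficients at infinity in the recurrence relation gives
$$a(0)=\operatorname{cap}E\,\frac{\mathfrak e^\alpha(\infty)}{\mathfrak e^{\alpha+\mu}(\infty)},\qquad b(0)=t_*+t(\alpha)-t(\alpha+\mu).\tag{2.2}$$
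To obtain $a(n)$ and $b(n)$, replace $\alpha$ by $\alpha-n\mu$.

We also use a theorem of Jones and Marshall [JM]: for homogeneous $E$, the preimages of the points $c_j$ under the covering map $\mathbb D\to\Omega$ form an interpolating sequence. Thus $\Delta$ lifts to an interpolating Blaschke product. The modulus of such a product is at least a constant times the pseudohyperbolic distance to its zeros [Ga, Chapter X].

The Schwarz–Pick lemma, applied to the lift of $\mathfrak b$, shows that the pseudohyperbolic distance between lifts of points with $G=y$ and $G=h$ is at least $|e^{-y}-e^{-h}|/(1-e^{-y-h})$. Hence, for $0<y\le y_0:=3\sum h_j$,
$$|\Delta|\ge c\,m(y)\ \text{ on }\{G=y\},\qquad m(y):=\inf_j\frac{|y-h_j|}{y+h_j}.\tag{2.3}$$

### 2.2 Higher integrability of the kernels

The spectral measure of $J^\alpha$ and $e_0$ is the image of $|\mathfrak e^\alpha|^2d\varpi$ on $E$. Let $w_\alpha$ be its density and $R_\alpha$ its Cauchy transform. Since $\mathfrak e^0=1$, the function $w_0$ is the density of harmonic measure.

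**Lemma 2.1.** *There is $q>1$ such that $\int w_\alpha^q\,dx\le C$ and $\int|\mathfrak e^\alpha|^{2q}d\varpi\le C$ for all $\alpha$.*

*Proof.* We use Gehring's argument [Ge] and omit the index $\alpha$. Let $x\in E$, $0<t\le\operatorname{diam}E$, $U=(x-t,x+t)$ and $z=x+it$. Then
$$|R(z)|\ge\operatorname{Im}R(z)\ge\frac1{2t}\int_Uw .$$
The imaginary part of $\log R$ lies in $(0,\pi)$. Therefore the boundary function $\log|R/R(z)|$ has $L^2$ norm at most $\pi$ with respect to the Poisson kernel at $z$. By Chebyshev's inequality, $|R|>c|R(z)|$ on $U$ outside a set of length $\tau t/2$. By reflectionlessness, $|R|=\pi w$ a.e. on $E$. Consequently
$$w>\frac ct\int_Uw\quad\text{on a subset of }U\text{ of length at least }\tau t/2.\tag{2.4}$$

For $\lambda\ge\lambda_0:=1/\operatorname{diam}E$, take the maximal dyadic intervals $I$ on which the mean of $w$ exceeds $\lambda$. These means are at most $2\lambda$, and $w\le\lambda$ a.e. outside the union of the intervals. Each $I$ meets $E$ and has length less than $1/\lambda$. By (2.4) with $t=|I|$, the set $\{w>c\lambda\}$ occupies a fixed proportion of $3I$. The maximal theorem now gives
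$$\int_{\{w>\lambda\}}w\le2\lambda\sum|I|\le C\lambda\,|\{w>c\lambda\}| .$$
Multiply by $\lambda^{\delta-1}$, where $0<\delta<1$, and integrate over $[\lambda_0,N]$. We get
$$\frac1\delta\Big(\int w\min(w,N)^\delta-\lambda_0^\delta\Big)\le C\int w\min(w,N)^\delta ,$$
with $C$ independent of $\delta$ and $N$. Fix $\delta$ with $C\delta\le1/2$ and let $N\to\infty$. This proves the first bound with $q=1+\delta$.

On either side of $E$ we have $|\mathfrak e^\alpha|^2\le2w_\alpha/w_0$. Moreover $w_0\ge c$ on $E$, by comparison with the harmonic measure of the complement of the convex hull of $E$. The second bound follows. ∎

Put $\delta_0=1-1/q$. In the gaps $|G'|=|R_0|$, and $R_0\in L^q(\mathbb R)$ by the theorem of M. Riesz. Number the gaps by decreasing length. Hölder's inequality gives
$$\sum_{j>g}h_j\le C\Big(\sum_{j>g}\gamma_j\Big)^{\delta_0}.\tag{2.5}$$

### 2.3 Passing to a level set

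**Proposition 2.2.** *Let $0<y\le y_0$ and $m(y)>0$. Put $W(y)=\sum_j\min(h_j,y)$. For every $J\in J(E)$ there is a finite gap matrix $\tilde J$ of genus $\#\{j:h_j>y\}$ such that*
$$\|J-\tilde J\|\le C\Big(y+\frac{W(y)^{\delta_0/2}}{m(y)}\Big).$$

*Proof.* The function $G$ increases with $|\operatorname{Im}z|$ and is strictly concave in each gap. Hence $\Omega_y=\{G>y\}$ is bounded by $1+\#\{j:h_j>y\}$ disjoint analytic curves, each symmetric about the real axis.

Let $\varphi(z)=z+O(1/z)$ be the canonical conformal map of $\Omega_y$ onto a domain with horizontal slits. By uniqueness, $\varphi$ commutes with complex conjugation. So the slits form a system of real intervals $E_y$. We transfer the functional model of $J(E_y)$ to $\Omega_y$ by means of $\varphi$, and mark its objects by the index $y$.

The Green function of $\Omega_y$ is $G-y$. Thus $\mathfrak b_y=e^y\mathfrak b$ and $\operatorname{cap}E_y=e^y\operatorname{cap}E$. The inclusion $\Omega_y\subset\Omega$ induces a homomorphism $\alpha\mapsto\alpha_y$ of characters, which takes $\mu$ to the character of $\mathfrak b_y$. Jensen's formula in $\Omega_y$ gives
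$$-\int\log|\Delta|\,d\varpi_y=\sum_jh_j-\sum_{h_j>y}(h_j-y)=W(y).\tag{2.6}$$

Fix $\alpha$ and set
$$f=\mathfrak e^\alpha,\qquad f_*=\mathfrak e^{\alpha_\Delta-\alpha},\qquad F=\mathfrak e_y^{\alpha_y}.$$
Restriction to $\Omega_y$ does not increase Hardy norms. Therefore $\|f\|_y\le1$, $\|f_*\|_y\le1$ and, by Lemma 2.1, $\int|f_*|^{2q}d\varpi_y\le C$.

Since $(1-|\Delta|^2)^{1/\delta_0}\le-2\log|\Delta|$, Hölder's inequality together with (2.3) and (2.6) yields
$$\int\frac{|f_*|^2}{|\Delta|^2}\,d\varpi_y\le1+\frac C{m(y)^2}\int|f_*|^2(1-|\Delta|^2)\,d\varpi_y\le1+\xi,\qquad \xi:=\frac{CW(y)^{\delta_0}}{m(y)^2}.$$

The function $Ff_*/\Delta$ is single valued in $\Omega_y$. On the suitably oriented boundary, $d\varpi_y=\frac1{2\pi i}\,d\mathfrak b/\mathfrak b$. The zeros of this differential cancel the poles of $1/\Delta$, so the only residue is at infinity. By (2.1) and the Cauchy–Schwarz inequality,
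$$\frac{F(\infty)}{f(\infty)}=\frac{F(\infty)f_*(\infty)}{\Delta(\infty)}=\int\frac{Ff_*}\Delta\,d\varpi_y\le\sqrt{1+\xi}.$$
The reproducing property gives $\langle f,F\rangle_y=f(\infty)/F(\infty)$. Hence
$$\|f-F\|_y^2\le2-2(1+\xi)^{-1/2}\le\xi .$$

All the domains $\Omega_y$, $y\le y_0$, contain the exterior of a fixed circle. So the first two Taylor coefficients of $f$ and $F$ at infinity are bounded, and they differ by at most $C\sqrt\xi$, uniformly in $\alpha$. Also $F(\infty)\ge f(\infty)\ge\Delta(\infty)$. Since $1/\varphi=1/z+O(z^{-3})$, the coefficients entering (2.2) are the same in the variables $z$ and $\varphi$.

Now let $J=J^\alpha$, and let $\tilde J\in J(E_y)$ correspond to $\alpha_y$. Apply (2.2) to both matrices, with the characters $\alpha-n\mu$ and their images. The entries differ by at most $C(y+\sqrt\xi)$, uniformly in $n$. ∎

### 2.4 Proof of Theorem 1.2

*The upper bound.* Let $J\in J(E)$ and $H=\sum_{j>g}h_j$. If $E$ has at most $g$ gaps there is nothing to prove, so assume $H>0$. Choose $y\in[2H,3H]$ at distance at least $H/(2g+2)$ from $h_1,\dots,h_g$. Then at most $g$ of the numbers $h_j$ exceed $y$, and
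$$m(y)\ge c/g,\qquad W(y)\le(3g+1)H .$$
Proposition 2.2 and (2.5) give the upper bound in (1.2) with $s=\delta_0^2/2$.

*The lower bound.* This part holds for every Jacobi matrix. Let $\|J-\tilde J\|<\gamma_{g+1}/2$. The midpoints of the $g+1$ longest gaps of $E$ lie in the resolvent set of $\tilde J$. Each of the $g+2$ intervals into which they divide $\mathbb R$ contains a point of $\sigma(\tilde J)$. So $\tilde J$ has more than $g$ gaps.

*The last assertion.* Suppose that finite gap matrices $\tilde J_k$ of genus at most $g_k$ satisfy $(g_k+1)\|J-\tilde J_k\|\to0$. Then
$$|E\setminus\sigma(\tilde J_k)|\le2(g_k+1)\|J-\tilde J_k\|\to0 .$$
The bounded functions $\arg\langle(\tilde J_k-x-i0)^{-1}e_n,e_n\rangle$ converge weakly to the corresponding function for $J$, because their Poisson integrals converge. They equal $\pi/2$ a.e. on $\sigma(\tilde J_k)$. Hence the limit equals $\pi/2$ a.e. on $E$, and $J\in J(E)$. ∎

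## 3 Barriers

From now on the hypotheses of Theorem 1.3 are in force. Constants may depend on $A$, $B$, $\omega$, $x_0$ and $\beta$.

### 3.1 Choice of a phase

Let $\eta>0$ be small. Put $z=x_0+i\eta$ and $R(\theta)=(J(\theta)-z)^{-1}$. By (1.3),
$$\int\eta^2\|R(\theta)e_0\|^2d\theta=\int\frac{\eta^2\,d\rho(x)}{(x-x_0)^2+\eta^2}\le C\eta^\beta .$$
Set
$$D=\lfloor c_0\eta^{-\beta}\rfloor,\qquad I_-=[1-D,0],\quad I_+=[1,D],\quad I=I_-\cup I_+ .$$
We write $\chi_I$ for the coordinate projection onto $I$, and $\|\cdot\|_2$ for the Hilbert–Schmidt norm. If the constant $c_0$ is small, Markov's inequality shows that
$$\eta\,\|R(\theta)\chi_I\|_2\le1/6\tag{3.1}$$
on a set of phases of measure at least $1/2$.

The transfer matrix $T_{[m,n]}$ of the equation $Ju=xu$ takes $(u(m-1),u(m))$ to $(u(n),u(n+1))$. Its determinant is $a(m)/a(n+1)$. At $x=x_0$, the quantities $D^{-1}\log\|T_{I_\pm}\|$ converge in measure to $L_0$. So for all small $\eta$ we can fix a phase $\theta_*$ that satisfies both (3.1) and
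$$\|T_{I_\pm}\|\ge e^{L_0D/2}.\tag{3.2}$$

**Definition.** A Jacobi matrix $\tilde J$ *has a barrier at $0$* if its coefficients with indices in $[-D,D+1]$ differ from those of $J(\theta_*)$ by at most $\eta/3$. It has a barrier at $n$ if $S^{-n}\tilde JS^n$ has one at $0$, where $Se_k=e_{k+1}$.

### 3.2 Smallness in the middle of a barrier

**Lemma 3.1.** *Let $\eta$ be small and let $\tilde J$ have a barrier at $0$. If $P$ is the spectral projection of $\tilde J$ for a Borel subset of $[x_0-\eta,x_0+\eta]$, then*
$$\|Pe_0\|^2+\|Pe_1\|^2\le4e^{-L_0D/2}.$$

*Proof.* Fix a real $x$ with $|x-x_0|\le\eta$. Let $I'=[m,n]$ be one of $I_-,I_+,I$. A subscript $I'$ on an operator denotes its compression to $I'$.

*Step 1: an invertible finite matrix.* Write $R=R(\theta_*)$. By the Schur complement formula,
$$M:=(R_{I'})^{-1}=J(\theta_*)_{I'}-z-Z .$$
Here $Z$ is diagonal and supported at the two endpoints of $I'$, and $\|Z\|\le C/\eta$. Put
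$$\tilde M=\tilde J_{I'}-x-Z=(1+VR_{I'})M,\qquad V=\big(\tilde J-x-J(\theta_*)+z\big)_{I'} .$$
We have $\|V\|\le3\eta$, so $\|VR_{I'}\|_2\le1/2$ by (3.1). The trace norm of $VR_{I'}$ is then at most $\frac12\sqrt{2D}$. Consequently
$$\|\tilde M^{-1}\|\le2/\eta,\qquad\big|\log|\det\tilde M|-\log|\det M|\big|\le\sqrt{2D}.\tag{3.3}$$

*Step 2: the transfer matrices remain large.* For $i,j\in\{0,1\}$, let $d_{ij}$ be the determinant of $\tilde J_{I'}-x$ with the first $i$ and the last $j$ rows and columns deleted. Let $\tilde T_{I'}$ be the transfer matrix of $\tilde J$ at $x$. Up to signs and factors bounded above and below, its four entries are
$$d_{ij}\Big/\prod_{m<k\le n}\tilde a(k).$$

Let $\tilde d_{ij}$ be the same minors of $\tilde M$. Expanding in the two entries of $Z$ shows that each of the two quadruples is a linear function of the other, with coefficients $O(\eta^{-2})$. By Jacobi's identity, the ratios $\tilde d_{ij}/\tilde d_{00}$ are minors of $\tilde M^{-1}$ of order at most two. By (3.3) they are $O(\eta^{-2})$ as well. Therefore
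$$\log\|\tilde T_{I'}\|=\log|\det\tilde M|-\sum_{m<k\le n}\log\tilde a(k)+O(\log(1/\eta)).$$

This formula applies in particular to $\tilde J=J(\theta_*)$ and $x=x_0$. Subtract the two versions and use (3.3). We find that
$$\log\|\tilde T_{I'}\|-\log\|T_{I'}\|=O\big(\sqrt D+\eta D+\log(1/\eta)\big)=o(D).$$
By (3.2), the matrices $T_+=\tilde T_{I_+}$ and $T_-=\tilde T_{I_-}^{-1}$ have norms at least $e^{L_0D/3}$. Both act on the vector $(u(0),u(1))$.

*Step 3: the contracted directions are separated.* Let $v_\pm$ be real unit vectors in the directions most contracted by $T_\pm$, with any choice of signs. Then $\|T_\pm v_\pm\|\le Ce^{-L_0D/3}$.

Define a vector $w$ on $I$ as the solution with data $v_-$ on $I_-$, and the solution with data $v_+$ on $I_+$. Take $I'=I$. The vector $\tilde Mw$ is supported at $0$, $1$ and the endpoints of $I$, and
$$\|\tilde Mw\|\le C\|v_+-v_-\|+C\eta^{-1}e^{-L_0D/3},\qquad\|w\|\ge1-\|v_+-v_-\| .$$
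Together with (3.3), this gives $\|v_+-v_-\|\ge c\eta$.

So every real unit vector $v$ makes an angle at least $c\eta$ with one of the two contracted directions. It follows that
$$\max_\pm\|T_\pm v\|\ge c\eta\, e^{L_0D/3}\ge e^{L_0D/4}.$$
Thus every solution of $\tilde Ju=xu$ satisfies
$$|u(0)|^2+|u(1)|^2\le e^{-L_0D/2}\sum_{k\in\{-D,\,1-D,\,D,\,D+1\}}|u(k)|^2 .\tag{3.4}$$

Finally, the eigenfunction expansion of $\tilde J$ represents $\|Pe_k\|^2$ as the integral of $|u_1(k,x)|^2+|u_2(k,x)|^2$ over the given Borel set. Here $u_1,u_2$ are solutions, and the measure does not depend on $k$. Integrating (3.4) and using $\|Pe_k\|\le1$ proves the lemma. ∎

## 4 Theorem 1.3: counting states between barriers

### 4.1 Gaps of an approximant are exponentially short

We use twice the following inequality of Davis and Kahan [DK]. Let $H_1,H_2$ be bounded self-adjoint operators such that $\sigma(H_1)\subset[u,v]$ and $\sigma(H_2)\cap(u-\ell,v+\ell)=\emptyset$. Then every bounded $X$ satisfies
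$$\|X\|\le\ell^{-1}\|H_2X-XH_1\|.\tag{4.1}$$

**Proposition 4.1.** *Fix $K\ge4$ and $p>\nu/(\kappa\beta^2)$. Let $\varepsilon$ be sufficiently small, and put $\delta=\exp(-\varepsilon^{-1/p})$. If $\tilde J$ is almost periodic and $\|\tilde J-J(\theta_0)\|\le\varepsilon$, then at least one of the intervals*
$$U_-=[x_0-K\varepsilon,\,x_0-\varepsilon],\qquad U_+=[x_0+\varepsilon,\,x_0+K\varepsilon]$$
*lies in the $\delta$-neighborhood of $\sigma(\tilde J)$.*

Avila, Bochi and Damanik [ABD] showed that arbitrarily small continuous perturbations of a quasi-periodic potential can open a dense set of gaps. The proposition limits the length of such gaps.

*Proof.* Choose $q_0$ with $1/(p\beta)<q_0<\kappa\beta/\nu$. Since $\nu\ge1$, we have $q_0<1$. Apply Section 3 with $\eta=\varepsilon^{q_0}$.

Take $r=c\eta^{1/\kappa}$, with $c$ so small that $A$ and $B$ vary by at most $\eta/6$ over distances $2r$. Choose an integer $\Lambda\le Cr^{-\nu}$ such that any $\Lambda$ consecutive points of an orbit are $r$-dense. As $\varepsilon\to0$,
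$$\varepsilon=o(\eta),\qquad\log(1/\delta)=o(D),\qquad\Lambda=o(\varepsilon^{-\beta}).\tag{4.2}$$

Suppose that there are points $x_\pm\in U_\pm$ with $\operatorname{dist}(x_\pm,\sigma(\tilde J))\ge\delta$. We derive a contradiction in four steps.

*Step 1: the joint hull.* Let $\mathcal G$ be the closure of the set
$$\{(S^{-n}\tilde JS^n,\ \theta_0+n\omega):n\in\mathbb Z\},$$
with the norm topology in the first coordinate. Every $(\hat J,\theta)\in\mathcal G$ satisfies $\sigma(\hat J)=\sigma(\tilde J)$ and $\|\hat J-J(\theta)\|\le\varepsilon$. In particular, $\hat J$ has a barrier at $n$ whenever $\theta+n\omega$ is within $2r$ of $\theta_*$.

By almost periodicity, $\mathcal G$ is a compact abelian group with origin $(\tilde J,\theta_0)$. The map $(\hat J,\theta)\mapsto\theta-\theta_0$ is a homomorphism onto $\mathbb T^d$. Hence $\mathbb Z^d$ is a subgroup of the dual group of $\mathcal G$. Every homomorphism $\mathbb Z^d\to\mathbb R$ extends to this dual group, because $\mathbb R$ is divisible. By duality, every straight segment in $\mathbb T^d$ lifts to a continuous path in $\mathcal G$, starting at any prescribed point of the fiber.

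Let $P=P(\hat J)$ be the spectral projection of $\hat J$ for $(x_-,x_+)$. It is the Riesz integral over the circle with diameter $[x_-,x_+]$, so it is norm continuous on $\mathcal G$. It is nonzero, because $x_0\in E$ implies that $\sigma(\hat J)$ meets $[x_0-\varepsilon,x_0+\varepsilon]$.

*Step 2: a cell is either empty or occupied.* Suppose that $\hat J$ has barriers at $m<n$. Let $\chi$ be the coordinate projection onto the cell $(m,n]$, and put $X=(1-P)\chi P$. Then
$$\hat JX-X\hat J=(1-P)[\hat J,\chi]P .$$
The commutator involves only $e_m,e_{m+1},e_n,e_{n+1}$. So (4.1) and Lemma 3.1 give $\|X\|^2\le C\delta^{-2}e^{-L_0D/2}$.

Let $t=\|P\chi P\|=\|\chi P\|^2$. Since $X^*X=P\chi P-(P\chi P)^2$, we have $t(1-t)\le\|X\|^2$. In view of (4.2),
$$\text{either}\quad\|\chi P\|^2\le e^{-L_0D/3}\qquad\text{or}\quad\|\chi P\|\ge3/4 .\tag{4.3}$$
In the second case we call the cell *occupied*.

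*Step 3: some cell is occupied.* The integers $n$ for which $\theta_0+n\omega$ is within $r$ of $\theta_*$ divide $\mathbb Z$ into cells of length at most $\Lambda$. If none of them were occupied for $\tilde J$, all matrix entries of $P=P(\tilde J)$ would satisfy $|P_{kl}|\le e^{-L_0D/3}$.

On the other hand, the Combes–Thomas estimate [CT] in the Riesz integral gives $|P_{kl}|\le C\delta^{-1}e^{-c\delta|k-l|}$. Take the geometric mean of the two bounds and apply the Schur test. This yields
$$\|P\|\le C\delta^{-3/2}e^{-L_0D/6}<1,$$
which is impossible for a nonzero projection.

After a shift, we thus have a point $(\hat J_1,\theta_1)\in\mathcal G$ and an occupied cell $(0,N]$ with $N\le\Lambda$. Both $\theta_1$ and $\theta_1+N\omega$ are within $r$ of $\theta_*$. Let $\chi$ be the projection onto this cell.

*Step 4: moving the phase.* Let $\theta$ be within $r$ of $\theta_1$. Lift the segment from $\theta_1$ to $\theta$ to a path in $\mathcal G$ that starts at $(\hat J_1,\theta_1)$. The barriers at $0$ and $N$ persist along the path. By (4.3) and continuity, the cell is still occupied at the endpoint $(\hat J,\theta)$.

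Let $\Pi(\theta)$ be the spectral projection of $J(\theta)$ for $[x_0-2K\varepsilon,x_0+2K\varepsilon]$. By (4.1),
$$\|(1-\Pi(\theta))P(\hat J)\|\le\frac{\|J(\theta)-\hat J\|}{K\varepsilon}\le\frac14 .$$
Hence $\|\chi\Pi(\theta)\|\ge1/2$, and so
$$\sum_{n=1}^N\|\Pi(\theta)e_n\|^2\ge\frac14\qquad\text{for all }\theta\text{ within }r\text{ of }\theta_1 .$$

Every orbit enters this ball in fewer than $\Lambda$ steps. Therefore $\sum_{n=1}^{2\Lambda}\|\Pi(\theta)e_n\|^2\ge1/4$ for *all* $\theta\in\mathbb T^d$. Integrating over the torus and using (1.3), we obtain
$$\frac1{8\Lambda}\le\rho([x_0-2K\varepsilon,x_0+2K\varepsilon])\le C(K\varepsilon)^\beta .$$
This contradicts (4.2). ∎

### 4.2 Gaps of an approximant have a definite total length

**Lemma 4.2.** *There is $K\ge4$ with the following property. If $\varepsilon$ is small, $\tilde J$ is almost periodic and $\|\tilde J-J(\theta_0)\|\le\varepsilon$, then for both signs*
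$$|\{x\in U_\pm:\tilde L(x)>L_0/4\}|\ge c\varepsilon .$$

*Proof.* Let $z_\pm$ be the point at height $2\varepsilon$ above the center of $U_\pm$. By (1.3),
$$\int\frac{d\rho(x)}{|x-z|}\le C_K\,\varepsilon^{\beta-1}\qquad\text{for }\operatorname{Im}z=2\varepsilon,\quad|\operatorname{Re}z-x_0|\le K\varepsilon .\tag{4.4}$$
This bounds the gradient of $L$ on that horizontal segment. Since $L(x_0+2i\varepsilon)\ge L_0$, we get $L(z_\pm)\ge L_0-C_K\varepsilon^\beta$.

By the min-max principle, the quantile functions of the densities of states of $J(\theta_0)$ and $\tilde J$ differ by at most $\varepsilon$. The mean values of $\log a(n)$ differ by $O(\varepsilon)$. The Thouless formula and (4.4) now give $|\tilde L(z_\pm)-L(z_\pm)|\le C_K\varepsilon^\beta$. So for fixed $K$ and small $\varepsilon$,
$$\tilde L(z_\pm)\ge3L_0/4 .$$

The number $\tilde L(z_\pm)$ is the Poisson integral of the values of $\tilde L$ on the real axis, where $0\le\tilde L(x)\le C+\log^+|x|$. The complement of $U_\pm$ contributes at most $C/K+C\varepsilon$, which is less than $L_0/4$ for large $K$. The points of $U_\pm$ at which $\tilde L\le L_0/4$ contribute at most $L_0/4$. So the set in the statement contributes at least $L_0/4$. The integrand on this set is at most $C/\varepsilon$, and the lemma follows. ∎

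### 4.3 Proof of Theorem 1.3

Take $K$ from Lemma 4.2. Apply Proposition 4.1 with an exponent $p'$ such that $\nu/(\kappa\beta^2)<p'<p$. Let $U$ be the interval it provides, and let $\delta=\exp(-\varepsilon^{-1/p'})$.

Each component of $\mathbb R\setminus\sigma(\tilde J)$ meets $U$ in a set of length at most $2\delta$. Since $\tilde L=0$ a.e. on $\sigma(\tilde J)$, these components cover almost all of $\{x\in U:\tilde L(x)>L_0/4\}$. By Lemma 4.2, the number of bounded components that meet this set is at least
$$\frac{c\varepsilon}{2\delta}-2>\exp(\varepsilon^{-1/p}).$$
This is the first assertion.

A finite gap matrix is almost periodic, and its Lyapunov exponent vanishes on its spectrum. Taking $\varepsilon=(\log g)^{-p}$, we see that a finite gap matrix within $\varepsilon$ of $J(\theta)$ has more than $g$ gaps. This proves (1.4). ∎

**Remark 4.3.** Recurrence was used at the single scale $r$. For $d=1$ and an arbitrary irrational $\omega$, any $Q$ consecutive points of an orbit are $2/Q$-dense whenever $Q$ is a denominator of a convergent of $\omega$. Hence, with no arithmetic condition, the inequality in (1.4) holds for infinitely many $g$, for every $p>1/(\kappa\beta^2)$.

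## 5 Proof of the main Theorem 1.1

By the results recalled in (4), $E$ is homogeneous. The exponent $L$ is continuous [BJ]. There are two cases.

*Case 1: $L=0$ on $E$.* By Kotani's theorem [Si], $J(\theta)$ is reflectionless on $E$ for a.e. $\theta$. The weak convergence argument of Section 2.4 extends this to all $\theta$. The Sodin–Yuditskii theorem now gives (sp).

All points of $E$ are subcritical, since there are no critical ones. So the gap with label $k\in\mathbb Z\setminus\{0\}$ has length at most $Ce^{-c|k|}$. Different gaps have different labels, and hence $\gamma_j$ decays exponentially in $j$. Theorem 1.2 gives (exp), which implies (log). Thus all three statements hold.

*Case 2: $L>0$ at some point of $E$.* Then $L>0$ on an open interval $U$ that meets $E$. By the Ishii–Pastur theorem and the phase independence of the a.c. spectrum [LS], $J(\theta)$ has no a.c. spectrum in $U$. So (sp) fails.

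By homogeneity, $|E\cap U|>0$. Choose $x_0\in E\cap U$ at which the distribution function of $\rho$ has a finite derivative. Then (1.3) holds for every $\beta<1$. We may also take $\kappa=1$ and any $\nu>1$. Theorem 1.3 gives (1.4) for every $p>1$. So (log) and (exp) fail as well. ∎

*Proof of Corollary 1.4.* On the spectrum, $L=\max(0,\log\lambda)$ [BJ]. For $\lambda\ne1$ the spectrum is homogeneous and its gaps decay exponentially [LYZZ, Theorem 1.5]. The argument of Case 1 therefore applies when $\lambda<1$, and that of Case 2 when $\lambda>1$.

For $\lambda=1$ we have $|E|=0$ [AK]. Hence $E$ is covered by $g+1$ disjoint intervals of total length $r_g=\sum_{j>g}\gamma_j$. For large $g$, the Cauchy–Schwarz inequality gives
$$\frac{\log(1/r_g)}{g+1}\le\iint_{|x-y|\le r_g}\log\frac1{|x-y|}\,d\rho(x)\,d\rho(y).$$
The measure $\rho$ has finite logarithmic energy, because $L\ge0$. So the right-hand side tends to zero, and $\gamma_j$ cannot decay exponentially. The lower bound in (1.2) holds for every Jacobi matrix, and therefore $\varepsilon_g$ cannot decay exponentially either. ∎
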